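\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\eq[1]{(\ref{#1})}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cA{\mathcal A}
\newcommand\hA{\hat{\mathcal A}}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\tr{{\rm tr}}
\newcommand\br{{\rm br}}

\begin{document}
\title{Hidden gauge symmetry and the reconstruction\\ of the fifth dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The open moose of Son and Stephanov describes pions and spin-1 mesons by a
gauge theory which is assumed to be local in a fifth dimension. We derive
this locality from four dimensions. We consider the most general chirally
symmetric gauge theory of pions and massive isovector spin-1 mesons without
couplings of negative mass dimension, and find all solutions of its
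consistency conditions. Every solution is a 5d Yang-Mills theory whose fifth
dimension is a tree: an interval, on which the pion lives, with optional
side branches. Vector meson dominance always holds. If the $\rho$ is the
only meson coupled to two pions, the solution is unique and is the ``cosh''
model. A sum rule relating the meson masses to the pion charge radius
detects the branches and forbids linear Regge trajectories in their absence.
We give a solvable example with two branches which has asymptotically linear
vector and axial trajectories of equal slope, a finite $f_\pi$, and the
parton logarithm.
\end{abstract}

\section{Introduction}

Treating the $\rho$ meson as the gauge boson of a hidden local
symmetry~\cite{HLS} accounts for many of its couplings. Son and
Stephanov~\cite{SS} extended this idea to a chain of $K$ hidden groups, the
``open moose.'' At $K\to\infty$ the chain becomes a 5d Yang-Mills theory on
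an interval. It has exact vector meson dominance (VMD), obeys Weinberg's sum
rules, and gives current correlators by an AdS/CFT prescription. Related
constructions now form the subject of holographic
QCD~\cite{SaSu,EKSS,DRP,HS}.

The fifth dimension is an input in these models. In Ref.~\cite{SS} it enters
through the requirement that only neighboring groups interact, which the
symmetries do not demand. Two further questions were left open there. No
principle was found that selects the ``cosh'' background, in which $\rho$
dominance is exact. Also, both examples have $m_n\sim n$ instead of the
Regge behavior $m_n^2\sim n$. Later models obtain the latter from a soft
wall or a tachyon profile~\cite{KKSS,CKP}, and break chiral symmetry with an
additional bulk scalar.

Locality is known to be connected with high-energy behavior.
Higher-dimensional gauge theories obey sum rules which cancel the growth of
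tree amplitudes~\cite{CDH,Csaki,BH}. Much less is known in the opposite
direction. Kahn and Thaler~\cite{KT} showed that small nonlocal perturbations
of a cyclic moose lower its suitably normalized cutoff. Without scalars, the
cancellations require infinitely many vector mesons~\cite{JKZ}. A two-point
function can be represented by a chain~\cite{EKL,FPV}, but this says nothing
about the interactions. The nearest converse result of which we are aware
concerns a different problem: Adve~\cite{Adve} proved that all solutions of
the hyperbolic bootstrap equations come from hyperbolic surfaces or
orbifolds.

In this paper we prove the converse for the field content of the open moose.
We start from a 4d gauge theory with arbitrary masses and couplings, and no
notion of sites or distance. We require chiral symmetry and the absence of
couplings of negative dimension, and we solve the resulting conditions
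completely. The fifth coordinate turns out to be the eigenvalue of the axial
generator, and all interactions are local. The only freedom beyond the open
moose is to attach side branches to the interval.

This classification answers the two other questions. Exact $\rho$ dominance
\emph{implies} the cosh model, including its spectrum and its AdS
boundaries. Regge behavior is impossible on an interval if the pion has a
finite radius, but becomes possible with branches, without any new scalars.

As in Ref.~\cite{SS}, we work at tree level with two massless flavors and
keep only isospin-1 states. Our statements are about this class of theories.
QCD itself has further mesons and does not belong to it.

Section~\ref{sec:model} defines the class and states the result.
Section~\ref{sec:rec} constructs the interval and separates it from the
branches, whose geometry is worked out in Appendix~\ref{app}. Observables
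are discussed in section~\ref{sec:obs}, and the cosh and Regge examples in
section~\ref{sec:ex}. We conclude in section~\ref{sec:concl}.

\section{The general hidden gauge theory}
\label{sec:model}

\subsection{Lagrangian and consistency conditions}

The theory contains isotriplet spin-1 fields $\alpha^n_\mu$ with masses
$0<m_1\le m_2\le\cdots$, finitely many of them below any given mass. The only
scalars are the Goldstone triplets $\phi^n$ eaten by these fields and one
triplet of pions. Parity is not assumed. We write
\begin{equation}
A_\mu=\sum_n\alpha^n_\mu\,e_n\,,\qquad
\phi=\pi\,\hat\pi+\sum_n\phi^n\hat s_n\,,
\end{equation}
where $\{e_n\}$ and $\{\hat\pi,\hat s_n\}$ are orthonormal bases of real
Hilbert spaces $\cH$ and $\cS$. The mass operator $Me_n=m_n\hat s_n$ is
defined on the space $\cD\subset\cH$ of vectors with $\|M\psi\|<\infty$. We
use $\|M\psi\|$ as the norm of $\cD$. Then the inclusion $\cD\to\cH$ is
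compact, and
\begin{equation}\label{range}
M\cD=\hat\pi^\perp .
\end{equation}
Equation~\eq{range} says that the pion is the only physical scalar.

The Lagrangian is
\begin{equation}\label{L}
\begin{gathered}
{\cal L}=-\tfrac14\|F_{\mu\nu}\|^2+\tfrac12\|D_\mu\phi\|^2,\\
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+A_\mu\times A_\nu\,,\qquad
D_\mu\phi=\partial_\mu\phi-MA_\mu+A_\mu\times\phi\,,
\end{gathered}
\end{equation}
with the gauge transformations
\begin{equation}\label{gauge}
\delta A_\mu=\partial_\mu\theta+A_\mu\times\theta,\qquad
\delta\phi=M\theta-\theta\times\phi .
\end{equation}
Isospin forces all structure constants to be proportional to
$\epsilon^{abc}$. Accordingly, $\times$ stands for the cross product in
isospin combined with an \emph{arbitrary} bilinear product of the mode
vectors. For instance, $\la e_me_n,e_p\ra=g_{mnp}$ is the triple meson
coupling. There is no potential, since all scalars are Goldstone bosons.

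Equation~\eq{L} is the general gauge theory of these fields without
operators of dimension above four. For finitely many fields, such a form is
equivalent to the absence of growth in tree amplitudes~\cite{CLT,JKZ}. For
an infinite tower the high-energy limit involves an interchange with sums
over mesons~\cite{Trott}, and we take \eq{L} as the definition of the class.

Let us see when the transformations \eq{gauge} close. Take the parameter $a$
along the first isospin axis and $b$ along the second. The commutator must
have the parameter $ab=ba$ along the third axis. The isospin-1 generators
obey $t_3=t_1t_2-t_2t_1$, and $t_1t_2$ and $t_2t_1$ are linearly
independent. Hence acting with $a$ and $b$, in either order, must be the same
as acting with $ab$. The field-independent part of the commutator gives
$M(ab)=aMb+bMa$. Invariance of the kinetic terms requires $a$ to act as a
symmetric operator.

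Chiral symmetry supplies two more parameters of the same kind, constant in
spacetime. The isospin parameter, $1$, rotates all fields alike. The axial
parameter, $X$, mixes the modes and shifts the pion by $f_\pi$. A constant
gauge transformation is included in $X$ so that it shifts no other scalar.
Two axial transformations commute into an isospin rotation up to a gauge
transformation, so $1-X^2$ must be a gauge parameter.

Our assumptions, including the technical ones, are thus the following.
\begin{enumerate}
\item[(i)] The gauge parameters form a dense subspace $\cA$ of $\cD$. The
space $\hA=\cA\oplus\mathbb R1\oplus\mathbb RX$ is a commutative associative
algebra with unit $1$, in which $\hA\cA\subset\cA$ and
\begin{equation}\label{h}
h\equiv1-X^2\in\cA .
\end{equation}
\item[(ii)] $\hA$ is represented by bounded symmetric operators on $\cH$ (by
multiplication) and on $\cS$, with $1$ acting as the identity.
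\item[(iii)] For all $a,b\in\hA$,
\begin{equation}\label{leib}
M(ab)=a\,Mb+b\,Ma,\qquad M1=0,\qquad MX=\xi\equiv f_\pi\hat\pi\ne0 .
\end{equation}
\item[(iv)] The hidden group has no Abelian factor: no nonzero vector of
$\cH$ is annihilated by all of $\cA$.
\end{enumerate}
These conditions contain the familiar sum rules. For example,
Eq.~\eq{leib} gives $3\|M(a^2)\|^2=4\la M(a^3),Ma\ra$. For $a=e_n$ this is
the relation $3\sum_pm_p^2g_{nnp}^2=4m_n^2g_{nnnn}$ of Ref.~\cite{Csaki}.

\subsection{Gauge theories on trees}

One family of solutions is easy to write down. Let $T$ be a tree, i.e., a
separable metric space in which any two points are joined by exactly one
arc, isometric to a segment. Single out a segment $-1\le y\le1$, the
\emph{trunk}. The rest of $T$ consists of \emph{branches}, attached at
finitely or countably many points $y_j$. They may be infinitely long and may
branch further. We denote the length element on all of $T$ by $dy$.

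Let $\cD$ consist of the functions on $T$ which vanish at $y=\pm1$ and have a
square-integrable derivative, and let $\cS=L^2(T)$. Choose a positive measure
$\mu$ and set
\begin{equation}\label{tree}
\|\psi\|_\cH^2=\int\!d\mu\,\psi^2,\qquad
\|\sigma\|_\cS^2=\frac{f_\pi^2}2\int_T\!dy\,\sigma^2,\qquad M\psi=\psi'.
\end{equation}
We call $\mu$ admissible if the map $\cD\to L^2(\mu)$ is one-to-one and
compact, so that the spectrum is discrete.\footnote{The measure may give
weight to the tips of branches. At a tip at infinite distance, $\psi$ is
defined by its limit, in the mean, along the path to that tip. Energy forms
on general trees were studied in Refs.~\cite{Kigami,AEW}, and extra
dimensions with junctions in Refs.~\cite{Kim,throats}.} Let $\cA$ be the
bounded functions in $\cD$, multiplied pointwise. Let $X$ equal $y$ on the
trunk and $y_j$ on the branch attached at $y_j$.

Conditions (i)--(iv) are then evident. Equation~\eq{range} holds because a
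tree has no loops: any $\sigma$ can be integrated starting from $y=-1$, and
the result vanishes at $y=1$ precisely when $\sigma\perp X'$. With
$\phi=A_5$, the Lagrangian \eq{L} becomes
\begin{equation}\label{L5}
{\cal L}=-\frac14\int\!d\mu\,(F^a_{\mu\nu})^2
+\frac{f_\pi^2}4\int_T\!dy\,(F^a_{\mu5})^2 .
\end{equation}
Without branches this is the continuum open moose. Its coordinate $u$,
background $f(u)$, $g(u)$ and wave functions $b_n(u)$~\cite{SS} are related
to ours by
\begin{equation}\label{dict}
dy=\frac{f_\pi^2}2\frac{du}{f^2(u)}\,,\qquad
d\mu=\frac{du}{g^2(u)}\,,\qquad e_n=gb_n\,.
\end{equation}

Our main result is that there are no other solutions.
\begin{quote}\em
Every theory \eq{L} satisfying (i)--(iv) is the 5d theory \eq{L5} for some
tree $T$ and admissible measure $\mu$. The norms and $M$ are given by
Eq.~\eq{tree}, and all products are pointwise.
\end{quote}

\section{Reconstruction of the fifth dimension}
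\label{sec:rec}

We study the commutation properties of the axial generator with the mass
operator, in the spirit of Weinberg's algebraic realizations of chiral
symmetry~\cite{Weinberg}.

\subsection{The fifth coordinate}

By Eq.~\eq{leib}, $Mq(X)=q'(X)\xi$ for any polynomial $q$. If $q(\pm1)=0$,
then $q(X)$ is a multiple of $h$ and lies in $\cA$. Equation~\eq{range} then
gives $\la\xi,q'(X)\xi\ra=0$. Every polynomial with zero integral over
$[-1,1]$ is such a $q'$. Since $\|\xi\|=f_\pi$, we obtain for all
polynomials $p$
\begin{equation}\label{uniform}
\la\xi,p(X)\xi\ra=\frac{f_\pi^2}2\int_{-1}^1\!dy\,p(y).
\end{equation}
The eigenvalue of $X$ is thus uniformly distributed over $[-1,1]$ in the pion
state. In particular, the number of mesons is infinite.

Let $\cS_\tr$ be the closure of the set of vectors $p(X)\xi$. By
Eq.~\eq{uniform} it is the space $L^2[-1,1]$, normalized as in
Eq.~\eq{tree}. Here $\xi$ is the function $1$, and $X$ is multiplication by
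$y$. We denote its orthogonal complement by $\cS_\br$. Both subspaces are
invariant under $X$.

\subsection{Locality}

We must show that the mesons, too, act on $\cS_\tr$ as functions of $y$. A
priori they could take the pion out of $\cS_\tr$, as they would if two
parallel paths joined the boundaries.

Define $Ba=a\xi$ for $a\in\cA$. The condition $\la\xi,M(Xa^2)\ra=0$ reads
$\|Ba\|^2=-2\la Ba,XMa\ra$, whence
\begin{equation}
\|Ba\|\le2\|X\|\,\|Ma\| .
\end{equation}
Since $M(Xa)=XMa+Ba$, both $B$ and $X$ extend continuously to $\cD$. For all
$\psi,\chi\in\cD$ we therefore have
\begin{subequations}
\begin{align}
M(X\psi)&=XM\psi+B\psi,\label{Ba}\\
B(X\psi)&=XB\psi,\label{Bb}\\
\la B\psi,M\chi\ra&=-\la M\psi,B\chi\ra,\label{Bc}\\
\la p'(X)\xi,B\psi\ra&=-\la p(X)\xi,M\psi\ra.\label{Bd}
\end{align}
\end{subequations}
The last two equations express the orthogonality of $\xi$ to $M(\psi\chi)$
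and to $M(p(X)\psi)$.

Now we use the absence of other scalars. The space $\cS_\br$ is orthogonal
to the pion, so by Eq.~\eq{range} the operator
\begin{equation}
J=BM^{-1}
\end{equation}
is defined and bounded on all of it. Equation~\eq{Bd} shows that $J$ maps
$\cS_\br$ into itself, and Eq.~\eq{Bc} that it is antisymmetric. For
$\sigma=M\psi\in\cS_\br$, Eq.~\eq{Ba} reads $M(X\psi)=X\sigma+J\sigma$.
Applying $J$ and using Eq.~\eq{Bb}, we find
\begin{equation}\label{XJ}
[X,J]=J^2,\qquad\mbox{hence}\qquad[X,J^k]=kJ^{k+1}.
\end{equation}
An antisymmetric operator has $\|J^k\|=\|J\|^k$. Therefore
$k\|J\|^{k+1}\le2\|X\|\|J\|^k$ for every $k$, which is possible only
if\footnote{This is the argument by which Wielandt showed that canonical
commutation relations have no bounded solutions~\cite{Wielandt}.}
\begin{equation}\label{J0}
J=0 .
\end{equation}

To see what this means, split $\cD$ into two orthogonal parts. The first is
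$\cD_\br=M^{-1}\cS_\br$. The second is mapped by $M$ onto the functions in
$L^2[-1,1]$ with zero integral. These are the derivatives of functions
$\psi(y)$ with $\psi(\pm1)=0$, and we write $\psi(X)$ for $M^{-1}\psi'$. For
polynomials this agrees with the usual meaning, so by continuity
$B\psi(X)$ is the function $\psi(y)$. Any $a\in\cA$ decomposes as
\begin{equation}\label{split}
a=\psi(X)+\eta,\qquad\eta\in\cD_\br\,.
\end{equation}
By Eq.~\eq{J0}, $B\eta=0$. Hence $a\xi=\psi(y)$, and
$a\,p(X)\xi=\psi(y)p(y)$.

Thus every gauge parameter acts on $\cS_\tr$ as multiplication by a function
of $y$. Being symmetric, it also preserves $\cS_\br$. The term
$\|D_\mu\phi\|^2$ splits accordingly. The part which contains the pion is
exactly the local $F_{\mu5}^2$ term of the open moose.

\subsection{Side branches}
\label{sec:branches}

On $\cD_\br$, Eq.~\eq{Ba} reduces to $M(X\eta)=XM\eta$. So $X$ preserves
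$\cD_\br$ and is symmetric with respect to both norms, $\|\eta\|$ and
$\|M\eta\|$. It therefore commutes with the compact operator which expresses
the first norm through the second. Diagonalizing the two together, we get a
basis $\eta_r$ of $\cD_\br$ with
\begin{equation}\label{modes}
\la\eta_r,\eta_s\ra=\delta_{rs}\,,\qquad
\la M\eta_r,M\eta_s\ra=\bar m_r^2\delta_{rs}\,,
\end{equation}
in which each $\eta_r$ is an eigenvector of $X$. Grouping equal eigenvalues
$y_j$ gives
\begin{equation}\label{Dj}
\cD_\br=\bigoplus_j\cD_j\,,\qquad
\cS_\br=\bigoplus_j\cS_j\,,\qquad\cS_j=M\cD_j\,.
\end{equation}
Each $\cS_j$ is an eigenspace of $X$, and so is invariant under $\hA$.

Whatever is not on the trunk is thus attached to it at discrete points. In
Appendix~\ref{app} we show that $|y_j|\le1$, that $\cD_j$ is the space of
functions on a tree rooted at $y_j$, and that the kinetic term is given by a
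measure. This completes the proof of the result stated in
section~\ref{sec:model}.

The $\bar m_r$ are the masses of the branch modes when the field is held at
zero on the trunk. A branch rooted at $y=\pm1$ interacts neither with the
pion nor with the remaining mesons. We omit such disconnected sectors from
now on.

\section{Physical observables}
\label{sec:obs}

We first check which results of the open moose hold in the whole class, and
then find a relation which distinguishes the open moose within it.

\subsection{Vector meson-pion-pion coupling}

From Eq.~\eq{L},
\begin{equation}\label{gnpipi}
g_{n\pi\pi}=\la\hat\pi,e_n\hat\pi\ra=\frac12\int_{-1}^1\!dy\,e_n(y).
\end{equation}
Since $Mh=-2y$ on the trunk and zero elsewhere, an integration by parts
gives
\begin{equation}\label{hpsi}
\la Mh,M\psi\ra=f_\pi^2\int_{-1}^1\!dy\,\psi(y),\qquad\mbox{i.e.,}\qquad
h=2f_\pi^2\sum_n\frac{g_{n\pi\pi}}{m_n^2}\,e_n\,.
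\end{equation}
Using $\|Mh\|^2=\frac43f_\pi^2$, we recover the sum rule known in 5d
models~\cite{SaSu,DRP,HS},
\begin{equation}\label{KSRF}
\sum_n\frac{g_{n\pi\pi}^2}{m_n^2}=\frac1{3f_\pi^2}\,.
\end{equation}
The KSRF ratio $m_\rho^2/(g_{\rho\pi\pi}^2f_\pi^2)$ is therefore at least 3.

\subsection{Pion form factor and VMD}

Sources for the currents are introduced by adding $v_\mu1+a_\mu X$ to
$A_\mu$. They are then the boundary values at $y=\pm1$, so the AdS/CFT
prescription of Ref.~\cite{SS} is automatic. For their kinetic mixing with
the mesons to exist, we assume in the rest of this section that
$\int d\mu\,|\psi|\le C\|M\psi\|$ on $\cD$. The decay constants are
$g_{nV}=m_n^2\int d\mu\,e_n$. Our assumption gives
$\sum_ng_{nV}^2/m_n^6<\infty$, so $\Pi_V$ needs at most one subtraction, as
in QCD.

A transverse vector source of Euclidean momentum $Q$ creates the profile
$V=1+\chi$, where $\chi\in\cD$ minimizes
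\begin{equation}\label{var}
\|M\chi\|^2+Q^2\!\int\!d\mu\,\bigl[(1+\chi)^2-1\bigr].
\end{equation}
Expanding $\chi$ in the $e_n$, we find the form factor
\begin{equation}\label{G}
G(Q^2)=\frac12\int_{-1}^1\!dy\,V
=1-\sum_n\frac{g_{nV}g_{n\pi\pi}}{m_n^2}\frac{Q^2}{Q^2+m_n^2}\,.
\end{equation}
VMD is the statement that no direct coupling remains, $G(\infty)=0$.

To prove it, note that $0\le V\le1$, since cutting $V$ off at these values
does not increase \eq{var}. Varying $\chi$ in the direction $h^2V$ gives
\begin{equation}
\|M(hV)\|^2+Q^2\|hV\|^2=\|V\,Mh\|^2\le\tfrac43f_\pi^2\,.
\end{equation}
As $Q\to\infty$, $hV$ stays bounded in $\cD$ and tends to zero in $\cH$. It
therefore tends to zero weakly in $\cD$, and hence at each point of the
trunk. Dominated convergence gives $G\to0$.

\subsection{Spectral sum rules}

Solving for the field on a branch adds to the action a nonnegative term
proportional to $\psi^2(y_j)$. The equation on the trunk becomes
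$\frac12f_\pi^2\psi''=U_Q\psi$. The measure $U_Q$ is at least $Q^2$ times
the part of $\mu$ on the trunk. Let $\zeta$ be the solution with
$\zeta(-1)=0$ and $\zeta'(-1)=1$. The term in the classical action which
couples the two boundary values gives
\begin{equation}\label{Delta}
\Delta(Q^2)\equiv f_\pi^2+Q^2[\Pi_A(Q^2)-\Pi_V(Q^2)]
=\frac{2f_\pi^2}{\zeta(1)}\,,
\end{equation}
where $\Pi_A$ does not include the pion pole. By iteration,
\begin{equation}
\zeta(1)=2+\sum_{k\ge1}\Bigl(\frac2{f_\pi^2}\Bigr)^{k}
\!\!\int\limits_{t_1<\cdots<t_k}\!\!
(1+t_1)(t_2-t_1)\cdots(1-t_k)\prod_{i=1}^kU_Q(dt_i).
\end{equation}
Suppose that the part of $\mu$ on the trunk is not confined to finitely many
points. Then the $k$th term exceeds $C_kQ^{2k}$ with $C_k>0$, and $\Delta$
falls faster than any power. This includes the two Weinberg sum rules, in
the form $\Delta\to0$ and $Q^2\Delta\to0$. For smooth backgrounds on an
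interval this behavior is known~\cite{HS}.

\subsection{A sum rule for the masses}

The sum $\sum_n1/m_n^2$ is the trace of the form $\|\psi\|^2$ over the
orthonormal basis $e_n/m_n$ of $\cD$. We can equally use the basis formed by
the $\eta_r/\bar m_r$ and by trunk functions $\chi_i(X)$. The sum
$\sum_i\chi_i^2(y)$ is the Dirichlet Green function of
$-\frac12f_\pi^2\partial_y^2$ at coincident points, $(1-y^2)/f_\pi^2$. The
trunk functions thus contribute $f_\pi^{-2}\int d\mu\,h$. On the other hand,
Eqs.~\eq{hpsi} and \eq{G} give the charge radius
\begin{equation}
\la r^2\ra_\pi=6\sum_n\frac{g_{nV}g_{n\pi\pi}}{m_n^4}
=\frac3{f_\pi^2}\int\!d\mu\,h .
\end{equation}
Therefore\footnote{For finite chains, sums of inverse squared masses were
related to low-energy constants in Ref.~\cite{CSHKT}.}
\begin{equation}\label{masssum}
\sum_n\frac1{m_n^2}=\frac{\la r^2\ra_\pi}3+\sum_r\frac1{\bar m_r^2}\,,
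\end{equation}
where both vector and axial mesons are counted on the left.

It follows that $\la r^2\ra_\pi\le3\sum_n1/m_n^2$, with equality \emph{if and
only if} the theory is an open moose. For $m_n^2\sim n$ the left side of
Eq.~\eq{masssum} diverges. No choice of $f(u)$ and $g(u)$ can therefore
combine a Regge spectrum with a finite pion radius.

For orientation, $\rho(770)$, $a_1(1260)$, $\rho(1450)$, $a_1(1640)$ and
$\rho(1700)$ already contribute $3.5$~GeV$^{-2}$, while
$\la r^2\ra_\pi/3\approx3.7$~GeV$^{-2}$~\cite{PDG}. This comparison ignores
$1/N_c$ and quark mass corrections.

\section{Exactly solvable examples}
\label{sec:ex}

\subsection{Example I: exact $\rho$ dominance}

Suppose that only mesons of a single mass $m_\rho$ couple to two pions. By
Eq.~\eq{KSRF}, this is the case whenever the KSRF ratio equals 3.
Equation~\eq{hpsi} shows that $h$ is then a mass eigenvector, so that for
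all $\psi\in\cD$
\begin{equation}\label{dom}
m_\rho^2\int\!d\mu\,h\psi=f_\pi^2\int_{-1}^1\!dy\,\psi .
\end{equation}
On a branch, $h=1-y_j^2>0$. A nonzero $\psi\ge0$ supported there would make
the left side positive and the right side zero. Hence there are no branches,
and
\begin{equation}
d\mu=\frac{f_\pi^2}{m_\rho^2}\,\frac{dy}{1-y^2}\,.
\end{equation}
Setting $y=\tanh u$ in Eq.~\eq{dict}, we obtain
\begin{equation}\label{cosh}
g(u)=g_5=\frac{m_\rho}{f_\pi}\,,\qquad
f(u)=\frac{f_\pi}{\sqrt2}\cosh u .
\end{equation}
This is the cosh background. Its solution~\cite{SS} is
\begin{equation}
m_n^2=\frac{n(n+1)}2\,m_\rho^2\,,\qquad
\Pi_V(Q^2)\simeq-\frac{f_\pi^2}{m_\rho^2}\ln Q^2\quad(Q\to\infty).
\end{equation}

Son and Stephanov found that the cosh background has exact $\rho$ dominance.
We see that it is the only theory in our class which does. The relation
$m_{a_1}^2=3m_\rho^2$, all higher masses and couplings, the two AdS
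boundaries and the parton logarithm are consequences of this one property.

\subsection{Example II: Regge trajectories}

Keep the cosh trunk, whose lowest mass we now call $m_0$. Attach identical
branches at $y=\pm y_1$, with $0<y_1<1$. Each has a coordinate
$0\le s<\infty$ and the Lagrangian
\begin{equation}
{\cal L}_{\rm branch}=W\!\int_0^\infty\!ds\,e^{-\kappa^2s^2}
\Bigl[-\frac14(F^a_{\mu\nu})^2+\frac12(F^a_{\mu s})^2\Bigr],\qquad W>0,
\end{equation}
which takes the form \eq{L5} after a change of coordinate. The quadratic
dilaton is borrowed from the soft wall~\cite{KKSS}. The branches add no
physical scalars and do not change $f_\pi$.

The branch modes obey Hermite's equation,
$\eta''-2\kappa^2s\eta'+\bar m^2\eta=0$, with $\eta(0)=0$. Thus
\begin{equation}
\eta_r\propto H_{2r+1}(\kappa s),\qquad
\bar m_r^2=2\kappa^2(2r+1),\qquad r=0,1,\ldots
\end{equation}
In a sector of given parity, the single constraint $\psi(y_1)=0$ separates
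the branches from the trunk. By the min-max principle, one constraint changes
the number of modes below a given mass by at most one. The trunk has
${\cal O}(m)$ modes below $m$, so the total number is
$m^2/4\kappa^2+{\cal O}(m)$. Both trajectories are asymptotically linear,
with the same slope:
\begin{equation}
m_{V,n}^2=4\kappa^2n+{\cal O}(\sqrt n),\qquad
m_{A,n}^2=4\kappa^2n+{\cal O}(\sqrt n).
\end{equation}

It remains to check the logarithm. Up to a contact term, $Q^2\Pi_V$ is the
minimum of $\|MV\|^2+Q^2\int d\mu\,V^2$. The branches can only increase this
minimum. For an upper bound, take the cosh profile $V_0$ and continue it as
a constant along the branches. Since $V_0$ is even, convex and nonnegative,
\begin{equation}
(1-y_1)V_0(y_1)\le\int_0^1\!dy\,V_0=\frac{m_0^2}{Q^2+m_0^2}\,,
\end{equation}
where the right side is the form factor of the cosh model. Hence
\begin{equation}
0\le\Pi_V-\Pi_V^{\cosh}\le\frac{\sqrt\pi\,W}{\kappa}\,V_0^2(y_1)
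={\cal O}(Q^{-4}).
\end{equation}
The logarithm and its coefficient are unchanged. VMD and the Weinberg sum
rules hold by section~\ref{sec:obs}. This example shows that these
properties are compatible with Regge behavior; we have not fitted it to
data.

\section{Conclusions and discussion}
\label{sec:concl}

We classified the chirally symmetric gauge theories of pions and isovector
spin-1 mesons which have no couplings of negative dimension. They are the 5d
Yang-Mills theories on trees. The commutator of two axial charges produces
the interval, through Eq.~\eq{uniform}. The absence of scalars other than
the pion makes the interactions local on it, through Eq.~\eq{J0}. The open
moose is the case in which the bound on the pion radius is saturated, and
the cosh model is the case in which the bound on the KSRF ratio is
saturated.

The classification also shows which defects of the open moose can be
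repaired within its field content. The growth of the masses can be
corrected, and doing so requires branches. The KSRF ratio cannot be brought
to its observed value, close to 2. That needs couplings of negative
dimension or other states, such as the higher-spin mesons of the large-$N_c$
bootstrap~\cite{AR,FPRS}.

The first extension to study is the inclusion of more scalars.
Equation~\eq{uniform} survives if they are isovectors, but the argument for
$J=0$ does not, and internal spaces with loops or of higher dimension become
possible. We have also left aside isoscalar mesons, the anomaly, and more
than two flavors.

\appendix
\section{The branches are trees}
\label{app}

Here we finish the proof begun in section~\ref{sec:rec}. The first
subsection uses standard methods from the theory of Dirichlet
forms~\cite{BoHi,CS}. Statements about functions hold almost everywhere.

\subsection{Functions and cutoffs}

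Choose a sequence $a_k\in\cA$ dense in $\cH$. Choose $c_k>0$ so that
$\sum c_ka_k^2$ converges both as a vector $\gamma\in\cH$ and as an operator
$\Gamma$ on $\cH$. If $\Gamma\chi=0$, then all $a_k\chi=0$, and
$\la b\chi,a_k\ra=\la a_k\chi,b\ra=0$ for $b\in\cA$. By (iv), $\chi=0$.
Hence the vectors $b\gamma=\Gamma b$ are dense, and $\gamma$ is cyclic. The
spectral theorem represents $\cH$ as $L^2(\Omega,\lambda_0)$, with
$\gamma=1$ and with $\hA$ acting by bounded functions. The vector $b$ is then
$b(\omega)/\Gamma(\omega)$. Passing to $d\lambda=d\lambda_0/\Gamma^2$, we
have
\begin{equation}
\cH=L^2(\Omega,\lambda),\qquad\mbox{with pointwise products.}
\end{equation}

By Eq.~\eq{uniform}, $\|M(hX^k)\|$ is bounded as $k\to\infty$. So is
$\|hX^k\|$, which forces $|X|\le1$ on $\Omega$. The element $\psi(X)$ of
Eq.~\eq{split} is then the composite function $\psi(X(\omega))$. Elements of
$\cD_j$ are supported where $X=y_j$, so $|y_j|\le1$.

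Polynomial approximation extends the chain rule $MF(a)=F'(a)Ma$ to all $C^1$
functions with $F(0)=0$. Now let $F(0)=0$ and $|F(s)-F(t)|\le|s-t|$, and let
$\psi\in\cD$. Approximate $\psi$ by $a_k\in\cA$, and $F$ by $C^1$ functions
$F_k$ with the same two properties. Then $F_k(a_k)\to F(\psi)$ in $\cH$ and
is bounded in $\cD$, so it converges weakly in $\cD$. Therefore
$F(\psi)\in\cD$, and
\begin{equation}\label{cut}
\|P\,MF(\psi)\|\le\|P\,M\psi\|
\end{equation}
for every orthogonal projector $P$ on $\cS$ which commutes with $\cA$. In
particular, cutting $\psi$ off at $\pm N$ preserves any condition
$PM\psi=0$. The cut-off functions tend to $\psi$ in $\cD$, since they
converge weakly and their norms do not exceed that of $\psi$.

Next we enlarge $\cA$ to \emph{all} bounded functions in $\cD$. Such a
function is a limit in $\cD$ of elements $a_k\in\cA$ with uniformly bounded
operator norms. To get them, apply a smooth cutoff to any approximating
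sequence and replace the cutoff by a nearby polynomial. For $c=a_k-a_l$ and
$b\in\hA$,
\begin{equation}
\|c\,Mb\|^2=\la Mb,M(c^2b)\ra-2\la Mb,bc\,Mc\ra\to0,\qquad k,l\to\infty,
\end{equation}
because $Mc\to0$, while $c^2b$ tends to zero in $\cH$ and is bounded in
$\cD$. The vectors $Mb$ are dense in $\cS$, so the operators $a_k$ converge
strongly on $\cS$, to a limit independent of the sequence. Conditions
(i)--(iv) and the invariance of the $\cS_j$ pass to the limit.

\subsection{A height function}

Fix $j$, and take a bounded integrable $w>0$ on $\Omega$. Let $z_k\in\cD_j$
minimize $\|Mz\|^2+k^{-1}\int d\lambda\,w(1-z)^2$. By Eq.~\eq{cut},
$0\le z_k\le1$. Comparison with $z=0$ shows that $z_k\to0$. For
$\chi\in\cD_j$ we have $\la Mz_k,M\chi\ra=k^{-1}\int d\lambda\,w(1-z_k)\chi$.
The function $z=\sum_{k\ge1}2^{-k}z_k$ therefore lies between 0 and 1, and
\begin{equation}\label{super}
\la Mz,M\chi\ra>0\qquad\mbox{for all nonzero $\chi\ge0$ in $\cD_j$}.
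\end{equation}

Let $P_t$ be the spectral projector of the operator $z$ on $\cS_j$ for the
interval $[t,\infty)$. For $\eta\in\cD_j$ we claim that
\begin{equation}\label{key}
M\eta\in P_t\cS_j\quad\Longleftrightarrow\quad
\eta=0\ \mbox{wherever}\ z<t .
\end{equation}
By Eq.~\eq{cut} we may take $\eta$ bounded. Let $\varphi(s)=(t-s)^2$ for
$s<t$, and $\varphi=0$ otherwise. If the left side holds, then
$\varphi(z)M\eta=0$, and
\begin{equation}
\la Mz,M(\eta^2\varphi(z))\ra=\la\eta Mz,\varphi'(z)\eta Mz\ra\le0 .
\end{equation}
By Eq.~\eq{super}, $\eta^2\varphi(z)=0$. Conversely, if $\eta\varphi(z)=0$,
apply $M$ and multiply by $\varphi(z)$. This gives $\varphi^2(z)M\eta=0$,
which is the left side.

The family $P_t$ has no jumps. Indeed, let $E$ project on an eigenvalue $t$
of $z$ in $\cS_j$. Take $C^1$ functions with $F_\epsilon(0)=0$,
$|F_\epsilon|\le\epsilon$, $|F_\epsilon'|\le1$ and $F_\epsilon'(t)=1$. Then
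$F_\epsilon(z)\to0$ weakly in $\cD$, while $EMF_\epsilon(z)=EMz$. Hence
$EMz=0$. Any vector in $E\cS_j$ is $M\eta$ for some $\eta\in\cD_j$, and we
may again cut $\eta$ off. Then
$\la Mz,M(\eta^2)\ra=2\la EMz,\eta M\eta\ra=0$, so $\eta=0$ by
Eq.~\eq{super}. Thus $P_t$ is strongly continuous. By Eq.~\eq{key}, $P_0=1$.

\subsection{Points}

For $t\ge0$, split $\cD_j$ into $I_t=M^{-1}P_t\cS_j$ and its orthogonal
complement $C_t$. The component of $\psi$ in $C_t$ is
\begin{equation}
\psi_t=M^{-1}(1-P_t)M\psi .
\end{equation}
By Eq.~\eq{key}, $\psi_t=\psi$ wherever $z<t$.

Take bounded $c\in C_t$ and $\eta\in I_t$, with $t>0$. By Eq.~\eq{key},
$c\eta\in I_t$. The vector $\eta Mc=M(c\eta)-cM\eta$ then lies both in
$(1-P_t)\cS_j$ and in $P_t\cS_j$, and so vanishes. Hence $M(c\eta)=cM\eta$,
and by continuity this holds on all of $I_t$.

The argument of section~\ref{sec:branches} now applies to the commuting
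family of bounded $c\in C_t$. It splits $I_t$ into countably many joint
eigenspaces $I_p$, orthogonal in both norms. Their supports $\Omega_p$ are
disjoint. They cover the set $z>t$, because $\max(z-t,0)\in I_t$. Every
bounded element of $C_t$, and so every element, is constant on each
$\Omega_p$. We call $p$ a \emph{point at height $t$}, and define
\begin{equation}\label{value}
\psi(p)=\mbox{the value of $\psi_t$ on $\Omega_p$}=\la\xi_p,M\psi\ra .
\end{equation}
The vector $\xi_p\in(1-P_t)\cS_j$ exists because this functional is
continuous on $\cD_j$ and vanishes on $I_t$.

For $F$ as in Eq.~\eq{cut}, $F(\psi_t)$ lies in $C_t$. By Eq.~\eq{key},
$F(\psi)-F(\psi_t)$ lies in $I_t$. Hence $F(\psi)(p)=F(\psi(p))$. Choosing
$F(s)$ proportional to $s^2$ on a large interval, we get for bounded
functions
\begin{equation}\label{pointwise}
(\psi\chi)(p)=\psi(p)\chi(p).
\end{equation}

\subsection{Paths}

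Let $p$ be at height $t$, and let $0<s<t$. Since $C_s\subset C_t$, the set
$\Omega_p$ lies in a single set $\Omega_{p_s}$ at height $s$. We call $p_s$
the ancestor of $p$. It satisfies
\begin{equation}\label{anc}
(1-P_s)\xi_p=\xi_{p_s}\,,\qquad P_s\xi_p\in MI_{p_s}\,.
\end{equation}
The first relation is $\psi_s(p)=\psi(p_s)$. For the second, let
$\eta\in I_q$, where $q\ne p_s$ is at height $s$. The space $MI_q$ is a joint
eigenspace, within $P_s\cS_j$, of operators commuting with $P_t$. Hence
$\eta_t\in I_q$. This function vanishes on $\Omega_p$, so
$\la\xi_p,M\eta\ra=0$.

For two points $p$ and $q$, let $s_*$ be the supremum of the heights at
which they have a common ancestor, or zero if there is none. By
Eq.~\eq{anc} and the continuity of $P_s$, the vectors $(1-P_{s_*})\xi_p$ and
$(1-P_{s_*})\xi_q$ are equal, while $P_{s_*}\xi_p$ and $P_{s_*}\xi_q$ are
orthogonal. Therefore
\begin{equation}\label{gram}
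\la\xi_p,\xi_q\ra=\|(1-P_{s_*})\xi_p\|^2 .
\end{equation}

Assign to each $p$ a segment of length $\frac12f_\pi^2\|\xi_p\|^2$, and place
$p_s$ on it at the distance $\frac12f_\pi^2\|\xi_{p_s}\|^2$ from its origin.
By continuity, the ancestors fill the segment. Glue all segments at their
origins and along common ancestors, and add the limit points. The result is
a rooted tree $T_j$.

Equation~\eq{gram} says that $\frac12f_\pi^2\la\xi_p,\xi_q\ra$ is the length
shared by the paths from the root to $p$ and to $q$. We may thus identify
$\xi_p$ with $2/f_\pi^2$ times the indicator function of its path. This
identifies the closed span of the $\xi_p$ with $L^2(T_j)$, normalized as in
Eq.~\eq{tree}. By Eq.~\eq{value}, $\psi(p)$ is the integral of $M\psi$ from
the root to $p$.

\subsection{Completeness and the kinetic term}

Take heights $t_i=i\delta$. If $t_i<z(\omega)\le t_{i+1}$ with $i\ge1$, let
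$p_\delta(\omega)$ be the point at height $t_i$ whose set contains $\omega$.
If $z(\omega)\le\delta$, let it be the root, and count this as the layer
$i=0$. On the $i$th layer, $\psi(\omega)=\psi_{t_{i+2}}(\omega)$ and
$\psi(p_\delta(\omega))=\psi_{t_i}(\omega)$. Hence
\begin{equation}\label{complete}
\int\!d\lambda\,|\psi(\omega)-\psi(p_\delta(\omega))|^2
\le\sum_i\|M^{-1}(P_{t_i}-P_{t_{i+2}})M\psi\|^2
\le2\epsilon_\delta^2\,\|M\psi\|^2,
\end{equation}
where $\epsilon_\delta=\sup_t\|M^{-1}(P_t-P_{t+2\delta})\|$. As a map into
$\cH$, $M^{-1}$ is compact. The strong continuity of $P_t$ therefore makes
$M^{-1}P_t$ continuous in norm, and $\epsilon_\delta\to0$ as $\delta\to0$.

Two things follow. First, a function which vanishes at all points $p$ is
zero. The $\xi_p$ therefore span $\cS_j$, so $\cS_j=L^2(T_j)$ and $M$ is the
derivative. Second, as $\delta=2^{-k}\to0$, the point $p_\delta(\omega)$ moves
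outward along a path. It ends at a point of $T_j$ or at a tip at infinity,
and $\psi(\omega)$ is the value of $\psi$ there.

Finally, attach each $T_j$ to the trunk at $y_j$. To the element
$\psi(X)+\sum_j\eta_j$ of $\cD$, with $\eta_j\in\cD_j$, assign the value
$\psi(y)$ on the trunk and $\psi(y_j)+\eta_j(p)$ on $T_j$. Products of
functions are pointwise, by Eq.~\eq{pointwise} and the relations
$\psi(X)\eta_j=\psi(y_j)\eta_j$ and $\eta_j\eta_k=0$ for $j\ne k$. The action
on $\cS_j$ is pointwise as well, since Eq.~\eq{leib} expresses it through
these products:
\begin{equation}
2\la c\,Ma,Mb\ra=\la M(ca),Mb\ra+\la M(cb),Ma\ra-\la Mc,M(ab)\ra .
\end{equation}
Map $\omega\in\Omega$ to the end of its path in $T_j$ if $X(\omega)=y_j$, and
to the point $X(\omega)$ of the trunk otherwise. Let $\mu$ be the image of
$\lambda$. Then $\|\psi\|^2=\int d\mu\,\psi^2$, and $\mu$ is admissible
because $\cD\to\cH$ is one-to-one and compact. This establishes
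Eqs.~\eq{tree} and \eq{L5}.

\begin{thebibliography}{99}
\bibitem{HLS} M.~Bando, T.~Kugo, S.~Uehara, K.~Yamawaki and T.~Yanagida,
Phys.\ Rev.\ Lett.\ {\bf 54}, 1215 (1985).
\bibitem{SS} D.~T.~Son and M.~A.~Stephanov, ``QCD and dimensional
deconstruction,'' hep-ph/0304182.
\bibitem{SaSu} T.~Sakai and S.~Sugimoto, hep-th/0412141; hep-th/0507073.
\bibitem{EKSS} J.~Erlich, E.~Katz, D.~T.~Son and M.~A.~Stephanov,
hep-ph/0501128.
\bibitem{DRP} L.~Da~Rold and A.~Pomarol, hep-ph/0501218.
\bibitem{HS} J.~Hirn and V.~Sanz, hep-ph/0507049.
\bibitem{KKSS} A.~Karch, E.~Katz, D.~T.~Son and M.~A.~Stephanov,
hep-ph/0602229.
\bibitem{CKP} R.~Casero, E.~Kiritsis and A.~Paredes, hep-th/0702155.
\bibitem{CDH} R.~S.~Chivukula, D.~A.~Dicus and H.-J.~He, hep-ph/0111016.
\bibitem{Csaki} C.~Cs\'aki, C.~Grojean, H.~Murayama, L.~Pilo and J.~Terning,
hep-ph/0305237.
\bibitem{BH} J.~Bonifacio and K.~Hinterbichler, ``Unitarization from
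geometry,'' arXiv:1910.04767.
\bibitem{KT} Y.~Kahn and J.~Thaler, ``Locality in theory space,''
arXiv:1202.5491.
\bibitem{JKZ} J.~Jeong, P.~Ko and Y.-H.~Zheng, ``Explicit conditions for
diagnosing tree-level unitarity,'' arXiv:2605.12057.
\bibitem{EKL} J.~Erlich, G.~D.~Kribs and I.~Low, hep-th/0602110.
\bibitem{FPV} A.~Falkowski and M.~P\'erez-Victoria, hep-ph/0610326.
\bibitem{Adve} A.~Adve, ``A converse theorem for hyperbolic surface spectra
and the conformal bootstrap,'' arXiv:2509.17935.
\bibitem{CLT} C.~H.~Llewellyn Smith, Phys.\ Lett.\ B {\bf 46}, 233 (1973);
J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, Phys.\ Rev.\ D {\bf 10}, 1145
(1974).
\bibitem{Trott} T.~Trott, arXiv:2605.04152.
\bibitem{Kigami} J.~Kigami, J.\ Funct.\ Anal.\ {\bf 128}, 48 (1995).
\bibitem{AEW} S.~Athreya, M.~Eckhoff and A.~Winter, arXiv:1102.3215.
\bibitem{Kim} H.~D.~Kim, hep-th/0510229.
\bibitem{throats} G.~Cacciapaglia, C.~Cs\'aki, C.~Grojean and J.~Terning,
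hep-ph/0604218.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 177}, 2604 (1969).
\bibitem{Wielandt} H.~Wielandt, Math.\ Ann.\ {\bf 121}, 21 (1949).
\bibitem{CSHKT} R.~S.~Chivukula, E.~H.~Simmons, H.-J.~He, M.~Kurachi and
M.~Tanabashi, hep-ph/0406077.
\bibitem{PDG} S.~Navas {\em et al.} (Particle Data Group), Phys.\ Rev.\ D
{\bf 110}, 030001 (2024).
\bibitem{AR} J.~Albert and L.~Rastelli, arXiv:2203.11950.
\bibitem{FPRS} C.~Fernandez, A.~Pomarol, F.~Riva and F.~Sciotti,
arXiv:2211.12488.
\bibitem{BoHi} N.~Bouleau and F.~Hirsch, {\em Dirichlet Forms and Analysis on
Wiener Space} (de Gruyter, 1991).
\bibitem{CS} F.~Cipriani and J.-L.~Sauvageot, J.\ Funct.\ Anal.\ {\bf 201}, 78
(2003).
\end{thebibliography}

\end{document}
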